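\documentclass[11pt,reqno,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\nbar}{\bar{\mathfrak{n}}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Ker}{\mathcal{D}'(\nbar)_{\lambda,\nu}}
\newcommand{\Spor}{\mathcal{S}_{\lambda,\nu}}
\newcommand{\Harm}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
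\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}

\title{A short proof of the classification of\\ symmetry breaking operators in real rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frahm and Weiske classified the symmetry breaking operators between spherical principal series for the strongly spherical pairs
\[ (G,G')=(\U(1,n+1;\F),\U(1,m+1;\F)\times F),\qquad \F=\C,\HH,\OO. \]
We give a short proof of this classification, including the explicit kernels and the sporadic operators. The differential operators are found by applying first order operators to a few polynomials, in place of solving a Fourier transformed system of order four. We also correct the multiplicities for the pair $(\Sp(1,2),\Sp(1,1)\times\U(1))$.
\end{abstract}

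\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A representation $\pi$ of a real reductive group $G$ seldom splits into irreducible summands on restriction to a reductive subgroup $G'$. One can still ask for the continuous intertwining maps from $\pi$ to a representation $\tau$ of $G'$, the \emph{symmetry breaking operators}. For strongly spherical pairs they form finite-dimensional spaces \cite{KO}. In rank one they were determined for spherical principal series by Kobayashi--Speh \cite{KS} for orthogonal groups, and by Frahm--Weiske \cite{FW} over the other division algebras. This paper gives a simpler proof of the latter result.

Throughout, $\F\in\{\C,\HH,\OO\}$, $0\le m<n$ and
\[ (G,G')=(\U(1,n+1;\F),\U(1,m+1;\F)\times F). \]
For $\F=\C,\HH$ the closed subgroup $F<\U(n-m;\F)$ is such that $\U(1;\F)\times F$ is transitive on the unit sphere of $\F^{n-m}$. This is the condition for strong sphericity \cite{KM,KKPS}. For $\F=\OO$ we have $n=1$, and the pair is $(F_{4(-20)},\Spin_0(1,8))$.

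\subsection*{Multiplicities}

Put $q=\dim_\R\F-1$, $p=n(q+1)$, $p'=m(q+1)$, $p''=p-p'$, $\rho=\frac p2+q$ and $\rho'=\frac{p'}2+q$. Let $\pi_\lambda$ and $\tau_\nu$ ($\lambda,\nu\in\C$) be the smooth normalized spherical principal series of $G$ and $G'$. With $i,j$ running over the integers $0\le j\le i$, define
\begin{align*}
L&=\begin{cases}\{(-\rho+q-1-2i,\,-\rho'+q-1-2j)\}&\text{for }m>0,\\
\{(-\rho+q-1-2i,\,\pm(1+2j))\}&\text{for }m=0,\end{cases}\\
S_1&=\{(-\rho+q-1-2i,\,\rho'+2j)\},\qquad S_2=\{(-\rho+q-1-2i,\,\rho'+2i)\}.
\end{align*}
We write $\Harm^\ell(V)$ for the harmonic polynomials of degree $\ell$ on a Euclidean space $V$.

\begin{theoremalph}[Multiplicities]\label{A}
The dimension of $\Hom_{G'}(\pi_\lambda|_{G'},\tau_\nu)$ is $2$ for $(\lambda,\nu)\in L$ and $1$ for $(\lambda,\nu)\notin L$, with two exceptions.
\begin{enumerate}
\item If $\F=\C$, $m=0$ and $(\lambda,\nu)\in S_1\subseteq L$, it is $3$.
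\item If $\F=\HH$, $n=1$ and $(\lambda,\nu)=(-\rho+q-1-2i,\rho'+2i)\in S_2$, it is $1+\dim\Harm^{i+1}(\R^3)^F$, where $F<\Sp(1)$ acts on $\R^3=\Im\HH$ by conjugation. For $F=\{1\}$, $\U(1)$, $\Sp(1)$ this equals $2i+4$, $2$, $1$, respectively.
\end{enumerate}
\end{theoremalph}

For connected $F$ this is \cite[Theorem A]{FW}, with one necessary correction. For $F=\U(1)$ the value $2$ is stated there only at the point of $S_2$ with $i=0$. But $\Harm^{i+1}(\R^3)$ contains a zonal harmonic for every $i$, so the value $2$ occurs on all of $S_2$. This is also forced by the case $F=\{1\}$ in \cite[Theorem E(ii)]{FW}.

\subsection*{Regular symmetry breaking operators}

An operator is determined by its distribution kernel on the open Bruhat cell $\nbar=\vv\oplus\zz=\F^n\oplus\Im\F$, and $\Ker$ denotes the space of these kernels. We write points of $\nbar$ as $(X,Z)$ with $X=(X',X'')\in\vv'\oplus\vv''=\F^m\oplus\F^{n-m}$, and put
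\[ \nbar'=\vv'\oplus\zz,\qquad w=|X|^2+Z\in\F,\qquad
\alpha=\frac{\lambda+\rho-\nu-\rho'}2,\qquad \beta=\frac{\lambda+\rho+\nu-\rho'}2 . \]

\begin{theoremalph}[Regular operators]\label{B}
The functions
\[ u^A_{\lambda,\nu}=\frac{|w|^{-(\nu+\rho')}\,|X''|^{2\beta-p''}}{\Gamma(\alpha)\Gamma(\beta)}\qquad(\Re\alpha,\Re\beta>0) \]
continue to a family $u^A_{\lambda,\nu}\in\Ker$ that is entire in $(\lambda,\nu)$. Its zero set is $L$.
\end{theoremalph}

\subsection*{Singular symmetry breaking operators}

Let $\Delta_{\vv}$, $\Delta_{\vv'}$, $\Delta_{\vv''}$, $\Box$ be the Laplacians of $\vv$, $\vv'$, $\vv''$, $\zz$. For $\alpha=-k\in-\N$, so that $\beta=\nu-k$, define
\begin{align*}
u^C_{\lambda,\nu}&=\sum_{h+i+2j=k}\frac{4^{-h-i}\,(\beta)_i\,\Gamma(\frac{2\nu+p'+2}4)}{h!\,i!\,j!\,\Gamma(\frac{p''}2+i)\,\Gamma(\frac{2\nu+p'+2}4-j)}\,\Delta_{\vv'}^h\Delta_{\vv''}^i\Box^j\delta&&\text{for }m>0,\\
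u^C_{\lambda,\nu}&=\sum_{i+2j=k}\frac{2^{-i}\,\Gamma(\frac\nu2-j)}{i!\,j!\,\Gamma(\frac p2+i)\,\Gamma(\frac\nu2-\lfloor\frac k2\rfloor)}\,\Delta_{\vv}^i\Box^j\delta&&\text{for }m=0 .
\end{align*}
The coefficients are polynomials in $\nu$. The one with $i=j=0$, respectively $j=\lfloor\frac k2\rfloor$, is a non-zero constant, so $u^C_{\lambda,\nu}\ne0$. For $\beta=-l\in-\N$ and $\Re\nu\ll0$ define
\[ u^B_{\lambda,\nu}=|w|^{-(\nu+\rho')}\Delta_{\vv''}^l\delta(X''). \]

\begin{theoremalph}[Singular operators]\label{C}
\begin{enumerate}
\item For $\alpha=-k$ we have $u^C_{\lambda,\nu}\in\Ker$ and
\[ u^A_{\lambda,\nu}=\frac{(-1)^kk!\,\pi^{\frac{p+q}2}}{\Gamma(\frac{\nu+\rho'}2)}\,u^C_{\lambda,\nu}\times
\begin{cases}\Gamma(\frac{2\nu+p'}4)\big/\Gamma(\frac{2\nu+p'}2)&\text{for }m>0,\\[2pt]
2^{-k}\,\Gamma(\frac\nu2-\lfloor\frac k2\rfloor)\big/\Gamma(\nu-k)&\text{for }m=0.\end{cases} \]
\item On the line $\beta=-l$ the family $u^B_{\lambda,\nu}$ continues meromorphically, and
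\[ \Gamma(\alpha)\,u^A_{\lambda,\nu}=\frac{(-1)^l\pi^{\frac{p''}2}}{4^l\,\Gamma(\frac{p''}2+l)}\,u^B_{\lambda,\nu}. \]
Its poles are the points outside $L$ with $\alpha\in-\N$. They are simple, and the residues are non-zero multiples of $u^C_{\lambda,\nu}$. At all other points, $u^B_{\lambda,\nu}$ lies in $\Ker$ and has support $\nbar'$. Every point of $L$ lies on such a line.
\end{enumerate}
\end{theoremalph}

In \cite{FW} the family $u^B_{\lambda,\nu}$ carries an extra factor that cancels these poles. On $L$ that factor is a non-zero number.

\subsection*{Sporadic symmetry breaking operators}

Put $\Spor=\{0\}$, except in the two cases of Theorem~\ref{A}. In both of them $\alpha=-k\in-\N$.
\begin{enumerate}
\item For $\F=\C$, $m=0$ and $(\lambda,\nu)\in S_1$, identify $\zz$ with $\R$ and put $\Spor=\C v^C_{\lambda,\nu}$, where
\[ v^C_{\lambda,\nu}=\sum_{i+2j+1=k}\frac{2^{-i}\,\Gamma(\frac{\nu-1}2-j)}{i!\,\Gamma(j+\frac32)\,\Gamma(\frac p2+i)\,\Gamma(\frac{\nu-1}2-\lfloor\frac{k-1}2\rfloor)}\,\Delta_\vv^i\partial_Z^{2j+1}\delta . \]
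\item For $\F=\HH$, $n=1$ and $(\lambda,\nu)\in S_2$, let $P_1,P_2,P_3$ be the constant coefficient operators whose symbols are the three components of $\overline XZX\in\Im\HH$. With $i$ as in Theorem~\ref{A}, put $\Spor=\{h(P_1,P_2,P_3)\delta: h\in\Harm^{i+1}(\R^3)^F\}$.
\end{enumerate}

The main theorem, which contains Theorem~\ref{A} and corresponds to \cite[Theorems D and E]{FW}, reads as follows.

\begin{theoremalph}[Classification]\label{D}
For all $(\lambda,\nu)\in\C^2$,
\[ \Ker=\begin{cases}\C u^A_{\lambda,\nu}\oplus\Spor&\text{for }(\lambda,\nu)\notin L,\\
\C u^B_{\lambda,\nu}\oplus\C u^C_{\lambda,\nu}\oplus\Spor&\text{for }(\lambda,\nu)\in L.\end{cases} \]
The kernels supported at the origin form the space $\C u^C_{\lambda,\nu}\oplus\Spor$ if $\alpha\in-\N$, and the zero space otherwise.
\end{theoremalph}

The functional equations \cite[Theorem F]{FW} are not needed for this. We derive them briefly in Section~\ref{sec:fe}.

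\subsection*{Relation to previous work}

Apart from the correction above and the admission of disconnected $F$, the results and explicit formulas are those of \cite{FW}. The family $u^A$ goes back to M\"ollers--{\O}rsted--Oshima \cite{MOO}, and the operators $u^C$ to M\"ollers--{\O}rsted--Zhang \cite{MOZ}. For $(\U(1,n+1),\U(1,n))$, Frahm--{\O}rsted \cite{FO} obtained the classification from recursions between $K$-types, together with a continuity theorem. We know of no proof for all pairs other than that of \cite{FW}.

Like \cite{FW}, we use the outline of \cite{KS}: study the kernels at the origin and away from it, then decide when the latter extend. Section~\ref{sec:outside}, the continuation in polar coordinates, and the use of the spherical vector in Section~\ref{sec:fe} follow these two papers. Differential operators are obtained as residues in \cite{KS,Kob,FW}. Regarding them as functionals on Taylor polynomials is the usual duality with Verma modules, see \cite{KP}. The cut-off argument in Section~\ref{sec:class} is the classical obstruction to extending a homogeneous distribution \cite[Section 3.2]{Hor}.

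\subsection*{Methods of proof}

The longest part of \cite{FW} classifies the differential operators. It uses the F-method, which leads to equations of order four, and solves them on an explicitly computed ring of invariants. We keep the original first order operators and let them act on polynomials.

For $m>0$, the leading terms of these operators with respect to the degree in $Z$ already produce every multiple of a coordinate of $Z$. A differential kernel is therefore determined by its values on polynomials in $X$ alone, and these satisfy a two-term recursion. This treats all $\F$ and $F$ at once and rules out sporadic operators without examining the invariants that involve $Z$. For $m=0$, the exceptional quaternionic case comes down to a parity argument and two linear equations. The scalar recursions that remain are dual to some of those in \cite{FW}.

On the analytic side, evaluating $u^A$ on monomials takes two beta integrals. This one calculation yields $u^C$ and the set $L$, and $u^B$ then needs no calculation of its own. No result of \cite{FW} or \cite{KS} is assumed.

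\subsection*{Notation}

We put $\N=\{0,1,2,\dots\}$, $(a)_j=a(a+1)\cdots(a+j-1)$ and
\[ \kappa=\lambda+\rho,\qquad x=|X'|^2,\qquad y=|X''|^2,\qquad z=|Z|^2 . \]
Elements of $\F^n$ are row vectors, $\langle X,Y\rangle=\Re(XY^*)$, and $\partial_V$ is the derivative in the direction $V$. Sums over $S$ run through an orthonormal basis of $\vv'$, and sums over $T$ or $W$ through one of $\zz$.

\part{Preliminaries}

\section{Principal series representations of rank one groups}

\subsection{The non-compact picture}

Let $P=MAN$ be a minimal parabolic subgroup of $G$. Then $G/P=\nbar\cup\{\infty\}$ with base point $0$, and $\pi_\lambda=\Ind_P^G(\mathbf 1\otimes e^\lambda\otimes\mathbf 1)$ is realized on functions on $\nbar$. We also write a point $(X,Z)$ as $(X,w)$. For $r\in\R$ put $d_r(X,Z)=(rX,r^2Z)$. The action has the following standard description \cite{CDKR1,CDKR2}.
\begin{itemize}
\item The element $\exp(S,T)\in\overline N$ acts by $(X,w)\mapsto(X+S,\,w+2XS^*+|S|^2+T)$.
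\item $M$ acts by $(X,Z)\mapsto(cXb,cZc^{-1})$ with $c\in\U(1;\F)$, $b\in\U(n;\F)$. For $\F=\OO$, $M=\Spin(7)$ acts by the spin representation on $\vv$ and the vector representation on $\zz$. Neither $\overline N$ nor $M$ has a multiplier in $\pi_\lambda$.
\item $A=\{a_r:r>0\}$ acts by $\pi_\lambda(a_r)f=r^\kappa f\circ d_r$.
\item The Weyl group is represented by an involution $\sigma$ that exchanges $0$ and $\infty$ and has Jacobian $|w|^{-2\rho}$, with
\[ \sigma(X,w)=(-w^{-1}X,\,w^{-1}),\qquad \pi_\lambda(\sigma)f=|w|^{-\kappa}f\circ\sigma . \]
\end{itemize}
For $\F=\C,\HH$ this is the linear action on the null lines $\F(1,X,w)$ of the form $|\xi|^2-\Re(\xi_0\overline{\xi_\infty})$, with $\sigma(\xi_0,\xi,\xi_\infty)=(-\xi_\infty,\xi,-\xi_0)$. Our $Z$ is the negative of that in \cite{FW}, which changes the kernels of the introduction at most by a sign.

The group $G'$ has the minimal parabolic subgroup $P'=M'AN'$, where $N'=\sigma\exp(\nbar')\sigma$. The subgroup $M'<M$ is given by $b\in\U(m;\F)\times F$, and $M'=M$ for $\F=\OO$. It is normalized by $\sigma$ and contains $d_{-1}$. By our assumption on $F$, it is transitive on the unit sphere of $\vv''$, and for $m>0$ on the product of the unit spheres of $\vv'$ and $\vv''$.

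\subsection{Distribution kernels}

By Frobenius reciprocity, evaluation at the identity of $G'$ identifies $\Hom_{G'}(\pi_\lambda|_{G'},\tau_\nu)$ with the continuous functionals $u$ on $\pi_\lambda$ that are invariant under $M'N'$ and satisfy $u\circ\pi_\lambda(a_r)=r^{\nu+\rho'}u$. The last condition means
\begin{equation}\label{eq:hom}
u(f\circ d_r)=r^{-2\alpha}u(f)\qquad(r>0).
\end{equation}
We call such a functional a \emph{kernel}. Its support in $G/P$ is stable under $N'$, which moves $\infty$. So a kernel is determined by its restriction to $\nbar$, and we identify the two.

\begin{lemma}\label{lem:fields}
The operators by which the Lie algebra of $N'$ acts in $\pi_\lambda$ are spanned by $D_S$ $(S\in\vv')$ and $D_T$ $(T\in\zz)$, where
\begin{align*}
D_Sf&=\dot f+2\kappa\langle X,S\rangle f,&\dot X&=2(XS^*)X-wS,&\dot w&=2(XS^*)w,\\
D_Tf&=\dot f+\kappa\langle Z,T\rangle f,&\dot X&=-w(TX),&\dot w&=2\langle Z,T\rangle w-|w|^2T .
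\end{align*}
Here $\dot f$ is the derivative along the vector field $(\dot X,\dot w)$ in the same line.
\end{lemma}

\begin{proof}
Let $(\tilde X,\tilde w)=\sigma(X,w)$, so that $w=\tilde w^{-1}$ and $X=-w\tilde X$. The group $\exp t(S,T)$ moves $(\tilde X,\tilde w)$ with velocity $(S,V)$, where $V=2\tilde XS^*+T$. Hence
\[ \dot w=-wVw,\qquad \dot X=-\dot w\tilde X-wS, \]
and the multiplier $|w|^{-\kappa}|\tilde w(t)|^{-\kappa}$ has derivative $-\kappa\Re(wV)$. Now use $-wTw=2\langle Z,T\rangle w-|w|^2T$. For $\F=\OO$ we have $S=0$, and $(wTw)\tilde X=w(T(w\tilde X))$ is a Moufang identity.
\end{proof}

\part{Differential symmetry breaking operators}

\section{Functionals on polynomials}

A kernel is \emph{differential} if it is supported at the origin. The result of this part is an upper bound for such kernels, which is exact on the sporadic ones.

\begin{theorem}\label{thm:diff}
There is no non-zero differential kernel unless $\alpha\in-\N$. For $\alpha\in-\N$, the differential kernels that vanish on $\C[x,y,z]$ form the space $\Spor$, and this space has codimension at most one among all differential kernels.
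\end{theorem}

A distribution $u$ supported at $0$ is a functional on Taylor polynomials. Grade $\C[\nbar]=\bigoplus_d\C[\nbar]_d$ by giving $X$ weight $1$ and $Z$ weight $2$, and let $E$ be the Euler operator of this grading. Since $N'$ is connected, $u$ is a kernel if and only if it is $M'$-invariant, vanishes on $\C[\nbar]_d$ for $d\neq-2\alpha$, and satisfies
\[ u\circ D_S=0,\qquad u\circ D_T=0\qquad(S\in\vv',\ T\in\zz). \]
The element $d_{-1}\in M'$ acts on $\C[\nbar]_d$ by $(-1)^d$. This proves the first assertion of the theorem.

For the rest of this part let $\alpha=-k\in-\N$, so that $\kappa=\nu+\rho'-2k$. We will use repeatedly that an invariant functional of a compact group is determined by its values on invariant vectors.

\section{The case $m>0$}

Here Theorem~\ref{thm:diff} is contained in the following statement.

\begin{prop}
If $m>0$, a differential kernel $u$ with $u(x^k)=0$ is zero.
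\end{prop}

\begin{proof}
We first show that $u$ vanishes on the polynomials in $X$ alone. Let $f=x^hy^i$ with $h+i=k-1$. Since $\sum_S\langle X,S\rangle S=X'$, the vector field of $\sum_S\langle X,S\rangle D_S$ has $\dot X=2xX-wX'$. This gives $\dot x=2x(x-y)$ and $\dot y=4xy$. Further, $\sum_S\Re((XS^*)^2)=(1-q)x$. Therefore
\begin{align*}
\sum_SD_S\big(\langle X,S\rangle f\big)
&=\big(2h(x-y)+4ix+2\kappa x\big)f+\big(2(1-q)x-p'(x+y)\big)f\\
&=2(\beta+i)\,x^{h+1}y^i-(2h+p')\,x^hy^{i+1}.
\end{align*}
As $u$ kills this polynomial and $2h+p'>0$, induction on $i$ gives $u(x^{k-i}y^i)=0$ for all $i$. The $M'$-invariants in $\C[\vv]$ are $\C[x,y]$, so $u$ vanishes on $\C[\vv]$.

Next let $\mathcal P_j$ be the space of polynomials whose ordinary degree in $Z$ is at most $j$, and suppose that $u(\mathcal P_j)=0$. By Lemma~\ref{lem:fields}, the only term of $D_S$ that raises the degree in $Z$ is $-\partial_{ZS}$. Given $T\in\zz$ and $\xi\in\vv$ with $\xi'\ne0$, choose $S\in\vv'$ with $\xi S^*=T$. Then $\langle ZS,\xi\rangle=\langle Z,T\rangle$. For $r\in\N$ and $g\in\C[\zz]$ of degree $j$ we get
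\[ D_S\big(\langle X,\xi\rangle^{r+1}g(Z)\big)\equiv-(r+1)\,\langle X,\xi\rangle^r\,\langle Z,T\rangle\,g(Z)\pmod{\mathcal P_j}. \]
The powers $\langle X,\xi\rangle^r$ with $\xi'\neq0$ span $\C[\vv]$, so the right hand sides span $\mathcal P_{j+1}$ modulo $\mathcal P_j$. Thus $u(\mathcal P_{j+1})=0$, and $u=0$ by induction.
\end{proof}

\section{The case $m=0$}

Now $\vv=\vv''$, $w=y+Z$ and $\rho'=q$, and only the operators $D_T$ occur. On functions of $y$ and $Z$, Lemma~\ref{lem:fields} gives
\begin{equation}\label{eq:radial}
D_T=\langle Z,T\rangle(E+\kappa)-(y^2+z)\partial_T .
\end{equation}
Only the action on $\C[\nbar]_{2k-2}$ matters, and there $E+\kappa=\nu+q-2$. For $i+2j=k$ and $j\ge1$ we find
\[ \sum_TD_T\big(\langle Z,T\rangle y^iz^{j-1}\big)=(\nu-2j)\,y^iz^j-(q+2j-2)\,y^{i+2}z^{j-1}. \]
Since $q+2j-2>0$, the restriction of a differential kernel to $\C[y,z]$ is determined by its value on the monomial with $j=\lfloor\frac k2\rfloor$. This proves the codimension statement of Theorem~\ref{thm:diff}.

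It remains to find the differential kernels that vanish on $\C[y,z]$. Only the zero kernel does so if $M'$ is transitive on the product of the unit spheres of $\vv$ and $\zz$, for then $\C[\nbar]^{M'}=\C[y,z]$. This disposes of two cases.
\begin{itemize}
\item For $\F=\OO$, the group $\Spin(7)$ is transitive on $S^6$, and the stabilizer $\mathrm{SU}(4)$ is transitive on $S^7$.
\item For $\F=\HH$ and $n\ge2$, we use a theorem of Montgomery--Samelson \cite{MS}: if a product of two compact connected Lie groups is transitive on a sphere, then so is one of the factors. As $\Sp(1)$ is too small, $F$ is transitive on $S^{4n-1}$. It acts trivially on $\zz$, while $\Sp(1)$ is transitive on $S^2$.
\end{itemize}
The following two propositions treat the other cases and complete the proof of Theorem~\ref{thm:diff}.

\subsection{The complex case}

For $\F=\C$, the set $S_1$ consists of the points with $\alpha=-k$, $\nu$ odd and $1\le\nu\le k$.

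\begin{prop}
For $\F=\C$ and $m=0$, the differential kernels vanishing on $\C[y,z]$ form the space $\Spor$.
\end{prop}

\begin{proof}
Identify $\zz$ with $\R$ and let $T=1$. The $M'$-invariants are $\C[y,Z]$, and $D_T$ commutes with $M'$. So by \eqref{eq:radial}, an invariant functional $u$ on $\C[\nbar]_{2k}$ is a kernel if and only if the numbers $\mu_r=u(y^{k-r}Z^r)$ satisfy
\[ (\nu-r)\mu_r=(r-1)\mu_{r-2}\qquad(1\le r\le k), \]
where $\mu_{-1}=0$. We require $\mu_r=0$ for even $r$, so we may assume $k\geq1$. Put $J=\lfloor\frac{k-1}2\rfloor$. Up to a scalar, the equations with odd $r\ge3$ have the unique solution
\[ \mu_{2j+1}=j!\prod_{t=j+1}^{J}\Big(\frac{\nu-1}2-t\Big)\qquad(0\le j\le J). \]
By \eqref{eq:elem}, these are the values of $v^C_{\lambda,\nu}$ multiplied by $-2^{-k}\sqrt\pi\,\Gamma(\frac p2)$. The remaining equation $(\nu-1)\mu_1=0$ holds exactly for $\nu\in\{1,3,\dots,2J+1\}$.
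\end{proof}

\subsection{The quaternionic case}

For $\F=\HH$ and $n=1$, the set $S_2$ consists of the points with $k=2\ell$ and $\nu=k+1$, where $\ell=i+1\ge1$.

\begin{prop}
For $\F=\HH$ and $n=1$, the differential kernels vanishing on $\C[y,z]$ form the space $\Spor$.
\end{prop}

\begin{proof}
We may assume $F=\{1\}$, so that $M'=\Sp(1)$. The general case follows by taking $F$-invariants, since $X\mapsto Xb$ conjugates $\overline XZX$ by $b$. Decompose into spherical harmonics:
\begin{equation}\label{eq:harm}
\C[\nbar]=\bigoplus_{i,j,d,\ell}y^iz^j\,\Harm^d(\HH)\otimes\Harm^\ell(\zz).
\end{equation}
Under $M'$, the space $\Harm^\ell(\zz)$ is irreducible of dimension $2\ell+1$, and $\Harm^d(\HH)$ is a sum of $d+1$ irreducibles of dimension $d+1$. So $\Harm^d(\HH)\otimes\Harm^\ell(\zz)$ has invariants only for $d=2\ell$, and they form a space of dimension $2\ell+1$. They are the polynomials
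\[ f_h=h(\overline XZX),\qquad h\in\Harm^\ell(\R^3), \]
because $f_h$ is invariant, of degree $2\ell$ in $X$, and harmonic of degree $\ell$ in $Z$.

Write $R_W=\partial_{WX}$ for $W\in\zz$, and $Z\times T=\Im(ZT)$. Lemma~\ref{lem:fields} gives
\[ D_T=\langle Z,T\rangle(E+\kappa)-(y^2+z)\partial_T-R_{Z\times T}-yR_T . \]
This operator preserves each space $\mathcal W_d=\C[y,Z]\,\Harm^d(\HH)$, and on $\mathcal W_d$ we have $\sum_WR_W^2=-d(d+2)$. We may therefore treat the $\mathcal W_d$ one at a time. The invariants in $\mathcal W_0$ are $\C[y,z]$. So let $u\ne0$ be a differential kernel that vanishes on all $\mathcal W_d$ except $\mathcal W_{2\ell}$, where $\ell\ge1$.

\emph{Step 1: $u$ kills all multiples of $y$.} The invariants $y^iz^jf_h$ of $\mathcal W_{2\ell}$ have parity $(-1)^\ell$ in $Z$, so $u$ vanishes on the polynomials of the other parity. The term $yR_T$ preserves this parity, and all other terms of $D_T$ reverse it. Hence $u(yR_Tg)=0$ for all $g\in\mathcal W_{2\ell}$. Replacing $g$ by $R_Tg$ and summing over $T$ gives $u(yg)=0$.

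\emph{Step 2: two linear equations.} By Step~1 we have $k=2j+2\ell$ for some $j\in\N$, and $u(z^jf)\ne0$ for some $f=f_h$. The invariance of $f$ means $R_Wf=-2\partial_{W\times Z}f$, so
\[ \sum_TR_{Z\times T}\partial_Tf=\sum_WR_W\partial_{W\times Z}f=-\frac12\sum_WR_W^2f=2\ell(\ell+1)f . \]
On $\C[\nbar]_{2k-2}$ we have $D_T\equiv(\nu+1)\langle Z,T\rangle-z\partial_T-R_{Z\times T}$ modulo $y$. Using $\Box f=0$ and $Z\times Z=0$, we obtain modulo $y$
\begin{align}
\sum_TD_T\big(z^j\partial_Tf\big)&\equiv\big((\nu+1)\ell-2j\ell-2\ell(\ell+1)\big)z^jf=\ell(\nu-k-1)\,z^jf,\label{eq:one}\\
\sum_TD_T\big(\langle Z,T\rangle z^{j-1}f\big)&\equiv\big((\nu+1)-(2j+\ell+1)\big)z^jf=(\nu-k+\ell)\,z^jf\quad(j\ge1).\notag
\end{align}
The first line forces $\nu=k+1$. The second is incompatible with this, so $j=0$ and $k=2\ell$. Thus $(\lambda,\nu)\in S_2$, and $u$ vanishes on all summands of \eqref{eq:harm} except $\Harm^{2\ell}(\HH)\otimes\Harm^\ell(\zz)$. The summands are orthogonal for the pairing $(f,g)\mapsto(f(\partial)g)(0)$. So the invariant functionals with this property are exactly the $f_h(\partial)\delta=h(P_1,P_2,P_3)\delta$.

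\emph{Step 3: the converse.} Let $u$ be such a functional, with $k=2\ell$ and $\nu=k+1$. Since $D_T$ preserves each $\mathcal W_d$ and the multiples of $y$, it suffices to show that the invariant functional $T\otimes g\mapsto u(D_Tg)$ vanishes on $\zz\otimes\Harm^{2\ell}(\HH)\otimes\mathcal Q$. Here $\mathcal Q$ is the space of forms of degree $\ell-1$ on $\zz$. The representation of dimension $2\ell+1$ occurs exactly once in $\zz\otimes\mathcal Q$. Hence the invariant tensors are the $\sum_TT\otimes\partial_Tf_h$, and on these the functional vanishes by \eqref{eq:one}.
\end{proof}

\part{Classification of symmetry breaking operators}

\section{Solutions outside the origin}\label{sec:outside}

Let $K_\beta(X'')=|X''|^{2\beta-p''}/\Gamma(\beta)$ be the entire family of Fact~\ref{fact:riesz}, viewed as a distribution on $\nbar$. The chart $\sigma$ identifies $\nbar$ with the $P'$-stable open set $G/P-\{0\}$. On this set we define an entire, nowhere zero family $U=U_{\lambda,\nu}$ by
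\[ U(\pi_\lambda(\sigma)f)=\langle K_\beta,f\rangle\qquad(f\in C_c^\infty(\nbar)). \]
Changing variables by $\sigma$ gives
\begin{equation}\label{eq:U}
U=|w|^{-(\nu+\rho')}K_\beta(X'')\qquad\text{on }\nbar-\{0\}.
\end{equation}

\begin{prop}\label{prop:outside}
The distributions on $G/P-\{0\}$ with the $P'$-equivariance of a kernel are the multiples of $U$.
\end{prop}

\begin{proof}
Put $v=u\circ\pi_\lambda(\sigma)\in\mathcal D'(\nbar)$. Invariance of $u$ under $N'$ means that $v$ is invariant under $\exp(\nbar')$, that is, $v$ depends only on $X''$. Invariance under $M'$ then says that $v$ is radial. Since $\sigma$ inverts $A$, equivariance under $A$ says that $v$ is homogeneous of degree $\kappa+\nu+\rho'-2\rho=2\beta-p''$. Now apply Fact~\ref{fact:riesz}.
\end{proof}

\section{Analytic continuation and residues}

Fix a compactly supported smooth function $\chi=\chi_0(|w|^2)$ on $\nbar$ with $\chi=1$ near $0$, and put $\psi=-E\chi\in C_c^\infty(\nbar-\{0\})$. Then $\int_0^\infty\psi\circ d_r^{-1}\,\frac{dr}r=1$ on $\nbar-\{0\}$.

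\begin{prop}\label{prop:cont}
The family $u^A_{\lambda,\nu}$ extends to an entire family of kernels, equal to $U/\Gamma(\alpha)$ on $G/P-\{0\}$. For $\alpha=-k\in-\N$ it is differential, and
\begin{equation}\label{eq:res}
u^A_{\lambda,\nu}(Q)=\tfrac12(-1)^kk!\,U(\psi Q)\qquad(Q\in\C[\nbar]_{2k}).
\end{equation}
\end{prop}

\begin{proof}
For $\Re\alpha,\Re\beta>0$ the function \eqref{eq:U} is locally integrable and homogeneous of degree $2\alpha-2\rho$, hence integrable near $0$. So $U/\Gamma(\alpha)$ defines a kernel on all of $G/P$, namely $u^A_{\lambda,\nu}$. For $f\in C_c^\infty(\nbar)$, inserting the integral of $\psi$ gives
\[ u^A_{\lambda,\nu}(f)=\frac1{\Gamma(\alpha)}\int_0^\infty r^{2\alpha-1}\Phi(r)\,dr,\qquad\Phi(r)=U\big(\psi\cdot f\circ d_r\big). \]
The function $\Phi$ lies in $C_c^\infty(\R)$ and depends holomorphically on $(\lambda,\nu)\in\C^2$. It is even, because $d_{-1}$ preserves $U$ and $\psi$. So the right hand side is $\frac12\langle K_\alpha,\Phi\rangle$, with $K_\alpha$ taken in one variable, and this is entire.

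The continuations on $\nbar$ and on $G/P-\{0\}$ agree on the overlap, and equivariance persists by analyticity. For $\alpha=-k$ the factor $1/\Gamma(\alpha)$ vanishes, so the support is contained in $\{0\}$. Taking $f=\chi Q$, we have $\Phi(r)=r^{2k}U(\psi Q)$ near $r=0$. Now \eqref{eq:res} follows from $K_{-k}=\frac{(-1)^kk!}{(2k)!}\delta^{(2k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
By analytic continuation, $u^A_{\lambda,\nu}$ is invariant under the orthogonal groups of $\vv'$, $\vv''$ and $\zz$. For $\alpha=-k$ it is therefore a combination of the $\Delta_{\vv'}^h\Delta_{\vv''}^i\Box^j\delta$ with $h+i+2j=k$, where $h=0$ if $m=0$. We find the coefficients by evaluating on $x^hy^iz^j$.

Assume first that $\Re\beta>0$, and put $s=\frac{p'}2+\beta+h+i=\nu+\frac{p'}2-2j$. Apply \eqref{eq:beta} with $t=x+y$, and then again with $\eta=t^2+z=|w|^2$. Since $\frac{s+q}2+j=\frac{\nu+\rho'}2$, we get
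\begin{align*}
U(\psi x^hy^iz^j)&=\frac{\pi^{\frac{p+q}2}(\frac{p'}2)_h(\beta)_i}{\Gamma(\frac{p''}2)\Gamma(\frac q2)\Gamma(s)}\int_0^\infty\!\!\int_0^\infty t^{s-1}z^{\frac q2+j-1}(t^2+z)^{-\frac{\nu+\rho'}2}\,\psi\,dt\,dz\\
&=\frac{\pi^{\frac{p+q}2}(\frac{p'}2)_h(\beta)_i(\frac q2)_j\,\Gamma(\frac s2)}{2\,\Gamma(\frac{p''}2)\Gamma(\frac{\nu+\rho'}2)\Gamma(s)}\int_0^\infty\psi\,\frac{d\eta}\eta .
\end{align*}
The last integral is $4$, because $\psi=-4\eta\chi_0'(\eta)$. By \eqref{eq:res} and \eqref{eq:elem}, the coefficient of $\Delta_{\vv'}^h\Delta_{\vv''}^i\Box^j\delta$ in $u^A_{\lambda,\nu}$ is thus
\[ \frac{(-1)^kk!\,\pi^{\frac{p+q}2}}{\Gamma(\frac{\nu+\rho'}2)}\cdot\frac{(\beta)_i}{4^{h+i+j}\,h!\,i!\,j!\,\Gamma(\frac{p''}2+i)}\cdot\frac{\Gamma(\frac s2)}{\Gamma(s)} . \]
For $m>0$ insert $\Gamma(\frac s2)/\Gamma(s)=2^{1-s}\sqrt\pi/\Gamma(\frac{s+1}2)$. For $m=0$ insert $(\beta)_i/\Gamma(s)=1/\Gamma(\nu-k)$. This gives the stated formula, which extends to all $\nu$ by analyticity. It shows that $u^C_{\lambda,\nu}$ is a kernel for generic $\nu$, and hence for all $\nu$, since its coefficients are polynomials.
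\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Only the zero set remains to be found. For $\alpha\notin-\N$ we have $u^A_{\lambda,\nu}\ne0$ by Proposition~\ref{prop:cont}. For $\alpha=-k$, the duplication formula shows that the factor multiplying $u^C_{\lambda,\nu}\neq0$ in Theorem~\ref{C}(i) has the same zeros as
\[ \frac1{\Gamma(\frac{\nu+\rho'}2)\Gamma(\frac{\nu+1}2+\frac{p'}4)}\quad(m>0),\qquad
\frac1{\Gamma(\frac{\nu+q}2)\Gamma(\frac{\nu+1}2-\lceil\frac k2\rceil)}\quad(m=0). \]
As $q$ is odd, in each case every pole of the first gamma factor is a pole of the second. So the zeros are
\begin{equation}\label{eq:L}
\nu\in-\tfrac{p'}2-1-2\N\quad(m>0),\qquad\qquad\nu\text{ an odd integer}\le k\quad(m=0).
\end{equation}
Substituting $\lambda+\rho=\nu+\rho'-2k$, these are exactly the points of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
Let $\beta=-l$, so that $\alpha=-l-\nu$. For $\Re\nu\ll0$, the two sides of the formula agree outside $0$ by \eqref{eq:U} and Fact~\ref{fact:riesz}. Their difference is supported at $0$ and satisfies \eqref{eq:hom} with $\Re\alpha>0$, so it vanishes. The formula thus continues $u^B_{\lambda,\nu}$ meromorphically.

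The simple poles of $\Gamma(\alpha)$ are cancelled exactly where $u^A_{\lambda,\nu}=0$, that is, on $L$. The remaining residues are given by part (i). At a regular point, $u^B_{\lambda,\nu}$ is a limit of kernels and hence a kernel. Outside $0$ it is a non-zero multiple of $U$, so its support is $\nbar'$. Finally, $p'$ is even, so \eqref{eq:L} gives $\beta=\nu-k\in-\N$ on $L$.
\end{proof}

\section{Proof of the main theorem}\label{sec:class}

\begin{proof}[Proof of Theorems~\ref{D} and \ref{A}]
For $\alpha\in-\N$ the kernel $u^C_{\lambda,\nu}$ does not vanish on $\C[x,y,z]$. So Theorem~\ref{thm:diff} gives the description of the differential kernels in Theorem~\ref{D}. Now let $u$ be any kernel. By Proposition~\ref{prop:outside}, $u=cU$ on $G/P-\{0\}$ for some $c\in\C$.

If $\alpha\notin-\N$, then $u-c\,\Gamma(\alpha)u^A_{\lambda,\nu}$ is differential, hence zero.

If $\alpha=-k$ and $(\lambda,\nu)\notin L$, differentiate \eqref{eq:hom} to get $u((E-2k)f)=0$ for $f\in C_c^\infty(\nbar)$. For $f=\chi Q$ with $Q\in\C[\nbar]_{2k}$ this reads $c\,U(\psi Q)=0$. By \eqref{eq:res} we obtain $c\,u^A_{\lambda,\nu}=0$, so $c=0$. Thus every kernel is differential, and $\C u^C_{\lambda,\nu}=\C u^A_{\lambda,\nu}$.

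If $(\lambda,\nu)\in L$, then $u^B_{\lambda,\nu}$ is a non-zero multiple of $U$ outside $0$. So $u$ is uniquely the sum of a multiple of $u^B_{\lambda,\nu}$ and a differential kernel.

This proves Theorem~\ref{D}. Theorem~\ref{A} follows by counting dimensions, since \eqref{eq:L} shows that $S_1\subseteq L$ in case (i) and $S_2\cap L=\emptyset$ in case (ii).
\end{proof}

\section{Functional equations}\label{sec:fe}

Let $A_{\lambda,\nu}$ be the operator with kernel $u^A_{\lambda,\nu}$. Let $T_\lambda:\pi_\lambda\to\pi_{-\lambda}$ be the Knapp--Stein operator, with kernel $|w|^{\lambda-\rho}/\Gamma(\lambda)$. Define $T'_\nu:\tau_\nu\to\tau_{-\nu}$ in the same way, with $\Gamma(\frac\nu2)$ in place of $\Gamma(\nu)$ if $m=0$. Both families are entire, by the argument of Proposition~\ref{prop:cont}. Put
\[ c(\lambda)=\frac{\pi^{\frac{p+q}2}\Gamma(\frac{2\lambda+p}4)}{\Gamma(\frac{2\lambda+p}2)\Gamma(\frac{\lambda+\rho}2)} . \]
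Let $c'(\nu)$ be the same expression in $\nu,p',\rho'$ if $m>0$, and $c'(\nu)=\pi^{q/2}/\Gamma(\frac{\nu+q}2)$ if $m=0$.

\begin{theorem}
For all $(\lambda,\nu)$ we have $A_{\lambda,\nu}T_{-\lambda}=c(\lambda)A_{-\lambda,\nu}$ and $T'_\nu A_{\lambda,\nu}=c'(\nu)A_{\lambda,-\nu}$.
\end{theorem}

\begin{proof}
The spherical vector $\mathbf 1_\lambda=|1+w|^{-\kappa}$ is fixed by $\sigma$, so we may integrate in the chart at infinity. For $\Re\alpha,\Re\beta>0$, integrating over $Z$ and then over $X$ gives
\[ \int_{\nbar}K_\beta\mathbf 1_\lambda
=\frac{\pi^{\frac q2}\Gamma(\frac{\kappa-q}2)}{\Gamma(\frac\kappa2)}\int_\vv K_\beta(X'')(1+|X|^2)^{q-\kappa}\,dX
=\frac{\Gamma(\alpha)\,c(\lambda)}{\Gamma(\frac{p''}2)} . \]
Hence $A_{\lambda,\nu}\mathbf 1_\lambda=c(\lambda)\Gamma(\frac{p''}2)^{-1}\mathbf 1'_\nu$, where $\mathbf 1'_\nu$ is the spherical vector of $\tau_\nu$. The same integral without $K_\beta$ gives $T_\lambda\mathbf 1_\lambda=c(\lambda)\mathbf 1_{-\lambda}$ and $T'_\nu\mathbf 1'_\nu=c'(\nu)\mathbf 1'_{-\nu}$. So in each equation the two sides take the same value on the spherical vector, and this value is generically non-zero. By Theorem~\ref{A} they agree for generic parameters, and by analyticity for all.
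\end{proof}

\appendix
\part*{Appendix}
\addcontentsline{toc}{part}{Appendix}

\section{Homogeneous distributions and elementary formulas}

\begin{fact}[{\cite[Chapter I, \S3]{GS}}]\label{fact:riesz}
On $\R^d$, the functions $K_\beta(\xi)=|\xi|^{2\beta-d}/\Gamma(\beta)$, $\Re\beta>0$, extend to an entire family of non-zero distributions, and
\[ K_{-l}=\frac{(-1)^l\pi^{\frac d2}}{4^l\,\Gamma(\frac d2+l)}\,\Delta^l\delta\qquad(l\in\N). \]
Every $\mathrm O(d)$-invariant distribution that is homogeneous of degree $2\beta-d$ is a multiple of $K_\beta$.
\end{fact}

We also use polar coordinates and the beta integral, for $\Re a,\Re b>0$, in the form
\begin{equation}\label{eq:beta}
\begin{gathered}
\int_{\R^d}\varphi(|\xi|^2)\,d\xi=\frac{\pi^{\frac d2}}{\Gamma(\frac d2)}\int_0^\infty t^{\frac d2-1}\varphi(t)\,dt,\\
\int_0^\infty\!\!\int_0^\infty x^{a-1}y^{b-1}\varphi(x+y)\,dx\,dy=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\int_0^\infty t^{a+b-1}\varphi(t)\,dt,
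\end{gathered}
\end{equation}
as well as the identities
\begin{equation}\label{eq:elem}
\Delta^j|\xi|^{2j}=4^jj!\,(\tfrac d2)_j,\qquad\Gamma(\tfrac s2)\Gamma(\tfrac{s+1}2)=2^{1-s}\sqrt\pi\,\Gamma(s).
\end{equation}

\end{document}
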